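\documentclass[12pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbb{E}_{\mathrm B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\what}{\widehat}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The average wave function in a white noise potential:\\ a spectral proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Gu, Komorowski and Ryzhik for the
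average wave function of the Schr\"odinger equation with spatial white noise in
$d=1,2$. The proof uses neither diagrams nor stochastic calculus, and it removes
the restriction to small times.
\end{abstract}

\section{Introduction}

Let $d=1,2$, and let $\phi_\eps$ solve the random Schr\"odinger equation
\begin{equation}\label{e.main}
i\partial_t\phi_\eps+\frac12\Delta\phi_\eps-(V_\eps(x)+C_\eps)\phi_\eps=0,
\qquad \phi_\eps(0,\cdot)=\phi_0\in C_c^\infty(\R^d).
\end{equation}
Here $V_\eps(x)=\eps^{-d/2}V(x/\eps)$, and $V$ is a centered stationary Gaussian
field with covariance $R$, on a probability space $\Omega$ with expectation
$\E$. As $\eps\to0$, the potential approaches a white noise. The constant
$C_\eps$ multiplies the solution by $e^{-iC_\eps t}$, and serves to cancel a
phase that diverges in $d=2$.

The convergence of $\phi_\eps$ was studied in \cite{ZB} for $d=1$ and in
\cite{DW,DM} for $d=2$. Constructions of the limiting two-dimensional
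Hamiltonian are given in \cite{AC,HL}. Gu, Komorowski and Ryzhik \cite{GKR}
found an explicit expression for the limit of the average wave function
$\E[\what\phi_\eps(t,\xi)]$, where $\what f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.
The purpose of this note is to obtain their expression by a simpler argument.

\subsubsection*{The renormalized self-intersection local time}

Let $B$ be a standard Brownian motion in $\R^d$, with expectation $\EB$. Write
$q_\tau(x)=(2\pi\tau)^{-d/2}e^{-|x|^2/(2\tau)}$ and
$[0,t]^2_<=\{(u,v):0\le u<v\le t\}$. The renormalized self-intersection local
time is defined as the limit in probability
\begin{equation}\label{e.gamma}
\gamma([0,t]^2_<):=\lim_{\tau\to0}\int_{[0,t]^2_<}
\big\{q_\tau(B_v-B_u)-\EB[q_\tau(B_v-B_u)]\big\}\,du\,dv,
\end{equation}
see \cite{Va,Ch}. In $d=1$ it is the variable $\frac12\int l(t,x)^2dx$ minus its
mean, where $l$ is the local time of $B$.

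\subsection*{The main result}

We keep the hypotheses of \cite{GKR}: for a finite measure $\mu$ on $(0,\infty)$,
\begin{equation}\label{e.hyp}
R(x)=\int e^{-\lam^2|x|^2/2}\mu(d\lam),\qquad
\int\frac{1+|\log\lam|}{\lam^d}\,\mu(d\lam)<\infty .
\end{equation}
Put $\sigma(d\lam):=(2\pi)^{d/2}\lam^{-d}\mu(d\lam)$. The covariance of $V_\eps$
is then
\begin{equation}\label{e.mix}
R_\eps(x)=\int q_{\eps^2/\lam^2}(x)\,\sigma(d\lam),
\end{equation}
and the total mass of $\sigma$ is $\bar R_d:=\int R(x)dx$, which we may assume
positive. In $d=1$, let
\[
C_\eps:=0,\qquad \rho_1(t):=-\bar R_1\frac{(2t)^{3/2}}{3\sqrt{i\pi}} .
\]
In $d=2$, let $\bar R_2':=\int\log\lam\,\sigma(d\lam)$ and
\[
C_\eps:=\frac{\bar R_2}{\pi}\log\eps^{-1},\qquad
\rho_2(t):=\bar R_2\Big[\frac{it}{2\pi}\log\frac te-\frac t4\Big]
+\bar R_2'\frac{it}{\pi}.
\]

\begin{theorem}\label{t.main}
Let $d=1,2$ and assume \eqref{e.hyp}. For every $t\ge0$ and $\xi\in\R^d$,
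\begin{equation}\label{e.result}
\lim_{\eps\to0}\E[\what\phi_\eps(t,\xi)]=\what\phi_0(\xi)e^{\rho_d(t)}\,
\EB\Big[\exp\Big\{i\sqrt i\,\xi\cdot B_t
-(-i)^{d/2}\bar R_d\,\gamma([0,t]^2_<)\Big\}\Big].
\end{equation}
\end{theorem}

For $t$ in a small interval $[0,t_0]$, this is \cite[Theorem 1.1]{GKR}. The
argument given there covers all $t$ when $d=1$, but needs $t$ small when $d=2$.
The coefficient $(-i)^{d/2}=e^{-i\pi d/4}$ is written $i^{3d/2}$ in that
statement; the branch is the one used in \cite[Section 3]{GKR}.

\subsubsection*{The spectral approach}

The proof in \cite{GKR}, which is the only earlier one we know, passes to
imaginary diffusivity first and sends $\eps\to0$ afterwards. It starts from a
Feynman-Kac formula along the complex path $\sqrt iB$, verified by comparison
with the pairings in the Duhamel series. This replaces $q_\tau$ in
\eqref{e.gamma} by the oscillating, non-integrable kernel $q_{i\tau}$. The
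convergence and the exponential integrability of the new functional then require
the Clark-Ocone formula, a covariance estimate in Fourier variables, and a
separate martingale bound in each dimension.

We reverse the order of the two operations, so that the oscillating kernel never
appears. For fixed $\xi$, the average wave function is $\what\phi_0(\xi)$ times
the characteristic function of a \emph{probability measure}. The Laplace
transform of the same measure is given by the ordinary Feynman-Kac formula.
Convergence of Laplace transforms on a short interval forces convergence of
characteristic functions on the whole line. Finally, Brownian scaling makes the
limiting Laplace transform an explicit analytic function, and its value at $it$
gives \eqref{e.result}. Apart from the definition \eqref{e.gamma}, we rely only
on textbook results, chiefly the spectral theorem and the Feynman-Kac formula
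for bounded potentials.

The separate ingredients are not new. The measure is known in physics as the
spectral function, see e.g.\ \cite{TDM}. Laplace transforms are a classical tool
for the density of states \cite[Chapter VI]{CL}, and Matsuda \cite{Ma} combined
them with self-intersection local times to treat the planar white noise. Klein
and Landau \cite{KL} recover a unitary group from a semigroup known for short
times, and Hsu and Labb\'e \cite{HL} construct the white noise Hamiltonian in
this way. The limit of our Laplace transforms is the first moment formula of Gu
and Xu \cite{GX} for the parabolic Anderson model, and the estimate behind it
goes back to Le Gall \cite{LG}. What we add is the deduction of
\eqref{e.result} from this parabolic limit, together with a short induction for
the estimate.

Section~\ref{s.spec} constructs the measure, Section~\ref{s.exp} proves the
estimate, and Section~\ref{s.lim} takes the limit. The appendix recalls how the
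solution is defined for an unbounded potential. All powers and logarithms are
principal, and $0\log0=0$.

\section{A spectral formula for the average wave function}\label{s.spec}

In this section $V$ is any jointly measurable, centered stationary Gaussian
field with a continuous covariance $R$. As in \cite{GKR}, the solution of
\begin{equation}\label{e.sch}
i\partial_t\phi+\frac12\Delta\phi-V(x)\phi=0,\qquad \phi(0,\cdot)=\phi_0\in L^2(\R^d),
\end{equation}
is the sum of the Duhamel series. We need only one property of it. Let
$V_N:=V1_{\{|V|\le N\}}$, and regard $H_N:=-\frac12\Delta+V_N$ as a self-adjoint
operator on $\cH:=L^2(\Omega\times\R^d)$. Then, as checked in the appendix,
\begin{equation}\label{e.trunc}
\phi(t)=\lim_{N\to\infty}e^{-itH_N}\phi_0\quad\text{in }\cH .
\end{equation}
For a probability measure $\nu$ on $\R$, we write $\cL\nu(z):=\int e^{-zy}\nu(dy)$.

\begin{proposition}\label{p.spec}
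There are probability measures $\nu_\xi$ on $\R$, weakly continuous in
$\xi\in\R^d$, such that for all $t,s\ge0$,
\begin{align}
\E[\what\phi(t,\xi)]&=\what\phi_0(\xi)\,\cL\nu_\xi(it),\label{e.char}\\
\cL\nu_\xi(s)&=\Lambda(s,\xi):=\EB\Big[\exp\Big\{i\xi\cdot B_s
+\int_{[0,s]^2_<}R(B_v-B_u)\,du\,dv\Big\}\Big].\label{e.lap}
\end{align}
\end{proposition}

Formula \eqref{e.char} is an identity in $L^2(\R^d)$. For
$\phi_0\in C_c^\infty$ it shows that $\E[\what\phi(t,\cdot)]$ has a continuous
version. Pointwise values refer to this version, which is also the one in
\cite{GKR}.

If $\cL\nu$ is finite on $[0,s_0)$, then it is continuous on the strip
\[
S:=\{z\in\mathbb C:0\le\re z<s_0\}
\]
and holomorphic in its interior. By the identity theorem, any function with
these two properties is determined by its values on $[0,s_0)$. In particular,
those values determine the characteristic function of $\nu$, and so $\nu$
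itself. We will use the following one-sided form of Curtiss's continuity
theorem, cf.\ \cite{Cu,MRS}.

\begin{lemma}\label{l.cont}
Let $\nu_n$ be probability measures with $\cL\nu_n(s)\to L(s)<\infty$ for each
$s\in[0,s_0)$, where $L(0+)=1$. Then $\nu_n$ converges weakly to a probability
measure $\nu$, and $\cL\nu=L$ on $[0,s_0)$.
\end{lemma}

\begin{proof}
We have $|1-e^{-sy}|\ge1/2$ for $|y|\ge1/s$. Integrating the square gives
\[
\limsup_{n\to\infty}\nu_n\{|y|\ge1/s\}\le4\big(1-2L(s)+L(2s)\big).
\]
The right side vanishes as $s\to0$, so the sequence is tight. For $s<s'<s_0$,
the convergence of $\cL\nu_n(s')$ makes $e^{-sy}$ uniformly integrable. Hence
every limit point has Laplace transform $L$, and there is only one.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{p.spec}}

Let $f\in L^2(\R^d)$ be a unit vector, so that
$m_f(d\xi):=(2\pi)^{-d}|\what f(\xi)|^2d\xi$ is a probability measure. The
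spectral theorem gives a probability measure $\nu_{f,N}$ with
$\cL\nu_{f,N}(z)=\la f,e^{-zH_N}f\ra_\cH$ for $\re z\ge0$. By the Feynman-Kac
formula,
\[
e^{-sH_N}f(x)=\EB\Big[f(x+B_s)\,e^{-\int_0^sV_N(x+B_u)du}\Big].
\]
Stationarity and Plancherel's identity therefore yield
\[
\cL\nu_{f,N}(s)=\int\EB\Big[e^{i\xi\cdot B_s}\,
\E\big[e^{-\int_0^sV_N(B_u)du}\big]\Big]m_f(d\xi)
\ \xrightarrow[N\to\infty]{}\ \int\Lambda(s,\xi)\,m_f(d\xi).
\]
To take the limit, we dominated the inner exponential by
$s^{-1}\int_0^se^{s|V(B_u)|}du$ (Jensen's inequality), and used that
$\int_0^sV(B_u)du$ is Gaussian given $B$.

The function $\Lambda$ is continuous, with $\Lambda(0,\xi)=1$ and
$|\Lambda(s,\xi)|\le e^{R(0)s^2/2}$. By Lemma~\ref{l.cont}, $\nu_{f,N}$
converges weakly to a probability measure $\nu_f$ with Laplace transform
$\int\Lambda(s,\xi)m_f(d\xi)$. Now choose a sequence of $f$ for which
$m_f\to\delta_\xi$ weakly. The same lemma produces $\nu_\xi$ satisfying
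\eqref{e.lap}, and shows that it is weakly continuous in $\xi$. Comparing
Laplace transforms, we find $\nu_f=\int\nu_\xi\,m_f(d\xi)$.

If $\phi$ is the solution with initial condition $f$, then \eqref{e.trunc} gives
\[
\la f,\E[\phi(t)]\ra_{L^2(\R^d)}=\lim_{N\to\infty}\cL\nu_{f,N}(it)
=\int\cL\nu_\xi(it)\,m_f(d\xi).
\]
Thus the bounded operator $f\mapsto\E[\phi(t)]$ has the same quadratic form as
the Fourier multiplier $\cL\nu_\xi(it)$. Polarization gives \eqref{e.char}.
\qed

\section{Exponential moments of the self-intersection local time}\label{s.exp}

By scaling, it will be enough to work on the unit time interval. Set
\[
\beta_\tau:=\int_{[0,1]^2_<}q_\tau(B_v-B_u)\,du\,dv,\qquad
\gamma_\tau:=\beta_\tau-\EB[\beta_\tau],\qquad \gamma:=\gamma([0,1]^2_<).
\]
Let $\cC$ be the class of real random variables $X$ with
$\EB[e^{\theta X}]\le e^{\theta^2}$ for all $\theta\in[-1,1]$.

\begin{proposition}\label{p.exp}
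There is $c>0$ such that $c\gamma_\tau\in\cC$ for all $\tau>0$.
\end{proposition}

Following \cite{Va,LG} and \cite[Appendix A]{GX}, we cut the path in half and
bound the moments of the interaction between the halves. The convexity of $\cC$
replaces the iterated H\"older inequalities used in \cite{LG,GX}.

\subsubsection*{Proof of Proposition~\ref{p.exp}}

The class $\cC$ is convex and contains $0$. It contains $(X+X')/\sqrt2$ whenever
$X,X'\in\cC$ are independent. Moreover,
\begin{equation}\label{e.crit}
\EB[|Y|^n]\le n!\,K^n\ \text{ for all }n\ge1
\quad\Longrightarrow\quad X:=\frac{Y-\EB[Y]}{4K}\in\cC,
\end{equation}
because $\EB[e^{\theta X}]\le1+\sum_{n\ge2}(|\theta|/2)^n\le1+\theta^2$.

The processes $B'_u:=\sqrt2(B_{(1-u)/2}-B_{1/2})$ and
$B''_u:=\sqrt2(B_{(1+u)/2}-B_{1/2})$ are independent Brownian motions on
$[0,1]$. Splitting $[0,1]^2_<$ into two triangles and a square, we get
\begin{equation}\label{e.split}
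\beta_\tau=a\,(\beta'_{2\tau}+\beta''_{2\tau}+\alpha),\qquad
\alpha:=\int_{[0,1]^2}q_{2\tau}(B''_v-B'_u)\,du\,dv .
\end{equation}
Here $a=2^{d/2-2}\le1/2$, and the primes mark functionals of $B'$ and $B''$.

To bound the moments of $\alpha$, let $p_u$ be the density of
$(B_{u_1},\dots,B_{u_n})$. If $r_1,\dots,r_n$ are the gaps between the points
$0,u_1,\dots,u_n\in[0,1]$ taken in increasing order, then
$\|p_u\|_2=\prod_j(4\pi r_j)^{-d/4}\le\prod_jr_j^{-1/2}$. Since
$\sum_jr_j\le1$,
\[
\int_{[0,1]^n}\|p_u\|_2\,du\le n!\,e^n\Big(\int_0^\infty e^{-nr}r^{-1/2}dr\Big)^n
=n!\Big(\frac{\pi e^2}{n}\Big)^{n/2}.
\]
Convolution with a probability density is a contraction on $L^2$. Hence, with
$K:=\pi e^2$,
\[
\EB[\alpha^n]=\int_{[0,1]^{2n}}\la p_v,q_{2\tau}^{\otimes n}*p_u\ra\,du\,dv
\le\Big(\int_{[0,1]^n}\|p_u\|_2\,du\Big)^2\le n!\,K^n .
\]

Take $c:=1/(8K)$. By \eqref{e.crit}, we have $2c(\alpha-\EB[\alpha])\in\cC$ for
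every $\tau$. Also by \eqref{e.crit}, $c\gamma_\tau\in\cC$ for $\tau\ge1$,
because then $0\le\beta_\tau\le1$. Centering \eqref{e.split} gives
\[
c\gamma_\tau=a\sqrt2\cdot\frac{c\gamma'_{2\tau}+c\gamma''_{2\tau}}{\sqrt2}
+\frac a2\cdot2c\,(\alpha-\EB[\alpha]),
\qquad a\sqrt2+\frac a2<1 .
\]
By convexity, $c\gamma_{2\tau}\in\cC$ implies $c\gamma_\tau\in\cC$. Induction on
$k$ now proves the claim for all $\tau\ge2^{-k}$, and so for all $\tau>0$.
\qed

\section{Passing to the limit and rotating the time}\label{s.lim}

Fix $\xi$. Apply Proposition~\ref{p.spec} to $V_\eps$ and translate the
resulting measure by $C_\eps$. This gives a probability measure $\nu^\eps$ with
\begin{equation}\label{e.chareps}
\E[\what\phi_\eps(t,\xi)]=\what\phi_0(\xi)\,\cL\nu^\eps(it).
\end{equation}
Let $b:=2-d/2$. By \eqref{e.lap}, \eqref{e.mix} and Brownian scaling, for $s>0$,
\begin{equation}\label{e.lapeps}
\cL\nu^\eps(s)=e^{\kappa_\eps(s)}\,
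\EB\big[\exp\{i\sqrt s\,\xi\cdot B_1+s^b\,\Gamma_\eps(s)\}\big],
\end{equation}
where
\[
\Gamma_\eps(s):=\int\gamma_{\eps^2/(s\lam^2)}\,\sigma(d\lam),\qquad
\kappa_\eps(s):=s^b\int\EB[\beta_{\eps^2/(s\lam^2)}]\,\sigma(d\lam)-C_\eps s .
\]
The deterministic factor is handled by a direct computation.

\begin{lemma}\label{l.mean}
For each $s>0$, we have $\kappa_\eps(s)\to\kappa(s)$ as $\eps\to0$, where
\[
\kappa(z):=\bar R_1\frac{(2z)^{3/2}}{3\sqrt\pi}\quad(d=1),\qquad
\kappa(z):=\bar R_2\frac{z}{2\pi}\log\frac ze+\bar R_2'\frac z\pi\quad(d=2).
\]
\end{lemma}

\begin{proof}
We have $\EB[\beta_\tau]=\int_0^1(1-r)\,[2\pi(\tau+r)]^{-d/2}dr$. In $d=1$, this
increases to $2^{3/2}/(3\sqrt\pi)$ as $\tau\downarrow0$, and the claim follows.
In $d=2$,
\[
2\pi\EB[\beta_\tau]=\log\frac1{e\tau}+h(\tau),\qquad
h(\tau):=\log(1+\tau)+\tau\log(1+\tau^{-1}),
\]
so that
\[
\kappa_\eps(s)=\kappa(s)+\frac s{2\pi}\int h\Big(\frac{\eps^2}{s\lam^2}\Big)\sigma(d\lam).
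\]
Since $h(0+)=0$ and $0\le h(\tau)\le1+\log(1+\tau)$, the last integral tends to
zero by \eqref{e.hyp} and dominated convergence.
\end{proof}

\subsection*{Proof of Theorem~\ref{t.main}}

By Proposition~\ref{p.exp}, the variables $\gamma_\tau$ are bounded in $L^2$.
Hence \eqref{e.gamma} gives $\gamma_\tau\to\gamma$ in $L^1$, and dominated
convergence in $\lam$ gives $\Gamma_\eps(s)\to\bar R_d\gamma$ in $L^1$. Jensen's
inequality and Fatou's lemma show, respectively, that
\begin{equation}\label{e.bounds}
\EB\big[e^{c\,\Gamma_\eps(s)/\bar R_d}\big]\le e,\qquad \EB[e^{c\gamma}]\le e .
\end{equation}
Define $s_0>0$ by $\bar R_d(2s_0)^b=c/2$. For $0<s<s_0$, the first bound makes
the exponentials in \eqref{e.lapeps} uniformly integrable. Together with
Lemma~\ref{l.mean}, this gives $\cL\nu^\eps(s)\to L(s)$ on $[0,s_0)$, where
\[
L(z):=e^{\kappa(z)}\,\EB\big[\exp\{i\sqrt z\,\xi\cdot B_1+\bar R_d\,z^b\gamma\}\big].
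\]

We check that this formula makes sense on the whole strip
$S=\{0\le\re z<s_0\}$. In $d=2$, we have $0\le\re z^b<s_0$ there. In $d=1$, the
inequality $\re z^{3/2}>0$ forces $|\arg z|<\pi/3$ and so $|z|<2s_0$. Thus
$\re z^b\le(2s_0)^b$ on $S$. Moreover, $\gamma\ge-1$ in $d=1$, because
$\beta_\tau\ge0$ and $\EB[\beta_\tau]\le1$. In both dimensions, therefore,
\[
\big|\exp\{i\sqrt z\,\xi\cdot B_1+\bar R_d\,z^b\gamma\}\big|
\le e^{|z|^{1/2}|\xi||B_1|}\big(e^{c\gamma/2}+e^{\bar R_d|z|^b}\big),\qquad z\in S.
\]
The right side increases with $|z|$, and it is integrable by \eqref{e.bounds}
and the Cauchy-Schwarz inequality. So $L$ is continuous on $S$ and holomorphic
in its interior, with $L(0)=1$.

By Lemma~\ref{l.cont}, $\nu^\eps$ converges weakly to a probability measure
$\nu$ with $\cL\nu=L$ on $[0,s_0)$. By the identity theorem and continuity,
$\cL\nu=L$ on $S$, which contains the entire imaginary axis. Hence
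\eqref{e.chareps} yields
\[
\lim_{\eps\to0}\E[\what\phi_\eps(t,\xi)]=\what\phi_0(\xi)\,L(it)
\qquad\text{for every }t\ge0 .
\]
This is \eqref{e.result}. Indeed, $\kappa(it)=\rho_d(t)$ and
$(it)^b=-(-i)^{d/2}t^b$, while $(\sqrt tB_1,t^b\gamma)$ has the law of
$(B_t,\gamma([0,t]^2_<))$ by Brownian scaling.
\qed

\appendix

\section{The Duhamel series}

We include the standard verification that the series defining the solution of
\eqref{e.sch} converges and satisfies \eqref{e.trunc}. The series is
$\phi=\sum_{n\ge0}\phi^{(n)}$, with
\[
\phi^{(0)}(t)=e^{it\Delta/2}\phi_0,\qquad
\phi^{(n+1)}(t)=-i\int_0^te^{i(t-s)\Delta/2}\,V\phi^{(n)}(s)\,ds .
\]
Let $F$ be a polynomial of degree at most $n$ in the values of $V$, and let
$G=V(x)/\sqrt{R(0)}$. Write $F=\sum_{k\le n}h_k(G)F_k$, where $h_k$ are the
orthonormal Hermite polynomials and $(F_k)$ is independent of $G$. The
recurrence $Gh_k(G)=\sqrt{k+1}\,h_{k+1}(G)+\sqrt k\,h_{k-1}(G)$ gives
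\[
\|V(x)F\|_{L^2(\Omega)}\le2\sqrt{(n+1)R(0)}\,\|F\|_{L^2(\Omega)} .
\]
By induction, $\phi^{(n)}(t,x)$ lies in the $L^2(\Omega)$ closure of such
polynomials, and
\[
\|V\phi^{(n)}(t)\|_\cH\le2\sqrt{(n+1)R(0)}\,\|\phi^{(n)}(t)\|_\cH,\qquad
\|\phi^{(n)}(t)\|_\cH\le\frac{(2t\sqrt{R(0)})^n}{\sqrt{n!}}\|\phi_0\|_2 .
\]
So the series for $\phi$ and $V\phi$ both converge in $C([0,T];\cH)$ for every
$T$, and $e^{-it\Delta/2}\phi(t)$ has derivative $-ie^{-it\Delta/2}V\phi(t)$.
Since $V_N$ is bounded, $e^{itH_N}e^{it\Delta/2}$ has strong derivative
$ie^{itH_N}V_Ne^{it\Delta/2}$. By the product rule, $e^{itH_N}\phi(t)$ has
derivative $-ie^{itH_N}(V-V_N)\phi(t)$, whence
\[
\|\phi(t)-e^{-itH_N}\phi_0\|_\cH\le\int_0^t\|1_{\{|V|>N\}}V\phi(s)\|_\cH\,ds .
\]
The right side tends to zero by dominated convergence, which proves
\eqref{e.trunc}.

\end{document}
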